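# Prime juggling patterns and the stability of random juggling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A prime juggling pattern is a cycle without repeated vertices in the juggling state graph. The number $P(n,b)$ of prime patterns with period $n$ and $b$ balls was known asymptotically only for $b\le 2$. We prove that $P(n,b)\sim\gamma_b b^n$ for every $b\ge2$, with an exponentially small relative error. The constant is doubly exponential: $\log\log\gamma_b\sim\pi^2b/6$. For large $b$ we locate two transitions. Most patterns stop being prime at period $\binom{2b+1}{b}^{1/2}$, and the growth rate of $P(n,b)$ falls from $b+1$ to $b$ at period $e^{(\pi^2/6+o(1))b}$. We also answer, in sharp form, the question of Leskelä and Varpanen whether bounded mean throws make the juggler's exclusion process ergodic.

## 1. Introduction

A *state* is a $b$-element subset of $\mathbb Z_+=\{0,1,\dots\}$, recording when the balls will land. The *state graph* $\mathcal G_b$ has an edge $A\to B$ whenever $(A\setminus\{0\})-1\subseteq B$. The *ground state* is $G=\{0,\dots,b-1\}$.

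A Markov chain moving along the edges of $\mathcal G_b$ is a *juggler's exclusion process* (JEP), introduced by Leskelä and Varpanen [LV]. A closed walk in $\mathcal G_b$ is a periodic juggling pattern. It is *prime* if it repeats no state, and every pattern decomposes into prime ones. Let $P(n,b)$ be the number of prime patterns of length $n$, counted up to rotation.

### Previous results

Buhler, Eisenbud, Graham and Wright [BEGW] showed that there are $(b+1)^n-b^n$ closed walks of length $n$ with a marked starting point. Chung and Graham [CG] counted those that do not revisit their initial state. Counting prime patterns is a long-standing problem [Ba]. Banaian, Butler, Cox, Davis, Landgraf and Ponce [Ba] solved it for two balls, obtaining $P(n,2)\sim 1.3296\ldots\cdot2^n$. For general $b$ they proved
$$P(n,b)\ge b^{n-1}.\tag{1}$$
Butler et al. [Bu] recently improved this lower bound and treated several one-ball and two-ball variants. For $b\ge3$, to my knowledge, not even the exponential growth rate had been determined.

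For random juggling, [LV] proved that a JEP is ergodic if its throw distributions are uniformly integrable and satisfy an aperiodicity condition. They asked whether boundedness in $L^1$ is enough. Subsequent work [ELV, ABCN, K, AL] found exactly solvable chains. I know of no earlier answer to this question.

### New results

**Theorem 1.** For every $b\ge2$ there is a constant $\gamma_b\in(0,\infty)$ such that, with $\varepsilon_b=\frac12b^{-2b}$,
$$P(n,b)=b^n\big(\gamma_b+O_b(e^{-\varepsilon_bn})\big).$$
Moreover, in a uniformly random prime pattern of period $n$, with probability $1-O_b(e^{-\varepsilon_br})$ one ball stays in the air for at least $n-r$ consecutive beats.

The constant is given by the convergent series (9). The convergence is not visible in the available data: $P(n,3)/3^n$ is about $0.85,\ 2.04,\ 3.52$ for $n=10,20,28$ [O]. The next theorem shows that the asymptotic regime begins very late when $b$ is large. Put $\zeta=\pi^2/6$.

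**Theorem 2.** As $b\to\infty$,
$$\log\log\gamma_b=\zeta b+O\big(\sqrt{b\log b}\big).$$
There is an absolute constant $C$ such that, uniformly in $n$ in the stated ranges,
$$P(n,b)^{1/n}=\begin{cases}b+1-o(1),& b^3\le n\le e^{\zeta b-C\sqrt{b\log b}},\\[2pt] b+o(1),& n\ge e^{\zeta b+C\sqrt{b\log b}}.\end{cases}$$

It was observed in [Ba] that most patterns are prime when $n$ is fixed and $b\to\infty$, and that the opposite seems to hold when $b$ is fixed and $n\to\infty$. We find the crossover.

**Theorem 3.** As $b\to\infty$, uniformly in $n\ge1$, the proportion of patterns that are prime satisfies
$$\frac{nP(n,b)}{(b+1)^n-b^n}=\exp\left(-\frac{n^2}{2\binom{2b+1}{b}}\right)+o(1).$$

For the last theorem, write a JEP as follows. If $0\notin A$, it moves to $A-1$. Otherwise it moves to $B\cup\{y\}$, where $B=(A\setminus\{0\})-1$ and $y$ has a given law $\nu_B$ on $B^c$. As in [LV], we always require $\nu_B(\min B^c)>0$. Define
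$$\delta=\lim_{K\to\infty}\ \sup_B\sum_{y>K}y\,\nu_B(y).$$
Uniform integrability means $\delta=0$, and boundedness in $L^1$ means $\delta<\infty$.

**Theorem 4.** Let $b\ge2$.

1. Every JEP with $\delta<1$ is ergodic. For every $b$ there is a null recurrent JEP with $\delta=1$.
2. Every JEP with $\delta<e$ visits $G$ infinitely often almost surely. For every $\delta>e$ and all sufficiently large $b$, there is a transient JEP with this $\delta$. For every $b$ there is a transient JEP with $\delta=4$.

Theorems 1–3 are proved by studying one solvable JEP backwards in time. The constant $\pi^2/6$ is the limiting entropy per ball of its equilibrium. Theorem 4 is proved separately in Section 7.

## 2. Juggling backwards

This section uses the juggling cards of [ER] and the reverse chains of Knutson [K] and Ayyer–Linusson [AL]. Formulas (2) and (3) are special cases of results in [AL], and (4) is the theorem of [BEGW]. We include the short proofs, which are valid for $b\ge1$.

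Put $q=b+1$. For $B=\{x_1<\dots<x_b\}$, define its *level* $L(B)=x_b$ and its *lower part* $B^-=B\setminus\{x_b\}$. The state $B$ has exactly $q$ predecessors:
$$R_0B=B+1,\qquad R_jB=\{0\}\cup\big((B\setminus\{x_j\})+1\big)\quad(1\le j\le b).$$
**In Sections 2–6 all walks are traversed backwards.** We regard the $x_j$ as ages. *Card* $j\ge1$ resets the $j$-th youngest ball to age $0$ and ages the others by one. Card $0$ ages all balls. Card $b$ is the *top card*. Two facts will be used repeatedly.

- A non-top card raises the level by one and acts on the lower part as the same card of $\mathcal G_{b-1}$.
- The result of the top card depends only on the lower part.

Label the balls $1,\dots,b$ by their initial order. Record each step by the label of the ball it resets, or by $0$ if there is none. This turns a card word into a *letter word*. The correspondence is a bijection of $\{0,\dots,b\}^t$ that does not depend on the initial state.

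After $t$ steps, the ages below $t$ are the numbers $t-s$, where step $s$ is the last occurrence of a nonzero letter. The remaining balls are those whose labels did not occur. In particular, a word that resets every ball determines the final state.

Let $M$ be the transition matrix given by a uniformly random card. Take independent uniform letters extending into the infinite past, and let $\xi$ be the resulting state. Read the letters from the most recent one. After $j-1$ distinct nonzero letters have been seen, the next letter is a new nonzero letter with probability $1-j/q$. So $\xi$ has law
$$\mu(B)=\mu_b(B)=\frac{b!}{q^b}\prod_{j=1}^b\Big(\frac jq\Big)^{g_j},\qquad g_j=x_j-x_{j-1}-1,\quad x_0=-1.\tag{2}$$
After $t$ random cards, the part of the state in $[0,t)$ is distributed as $\xi\cap[0,t)$. Hence
$$M^t(A,B)=\mu(B)\qquad\text{whenever }L(B)<t.\tag{3}$$
This is the counterpart of the ultrafast convergence found in [LV].

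A card word with no top card raises the level, so it has no fixed point. If a word contains a top card, its $b$-fold repetition resets every ball and so acts as a constant map. The word then has exactly one fixed point. Thus rooted closed walks correspond bijectively to card words containing a top card, and
$$\operatorname{tr}M^t=1-(b/q)^t.\tag{4}$$

Under $\mu$ the gaps $g_j$ are independent geometric variables. Therefore
$$\mu_*:=\max\mu=\frac{b!}{q^b}=O(\sqrt b\,e^{-b}),\qquad \sum_B\mu(B)^2=\prod_{j=1}^b\frac{q-j}{q+j}=\frac1D,\qquad D:=\binom{2b+1}{b}.\tag{5}$$

**Lemma 5.** There is an absolute constant $C_0>0$ such that, with $\Delta=C_0\sqrt{b\log b}$ and $b$ large,
$$\mathbb P\big(|\log\mu(\xi)+\zeta b|>\Delta\big)\le b^{-10}.$$

*Proof.* We have $-\log\mu(\xi)=\log(q^b/b!)+\sum_jZ_j$, where the variables $Z_j=g_j\log(q/j)$ are independent and nonnegative. The first term is $b+O(\log b)$. Also $\mathbb EZ_j=f(j/q)$, where $f(p)=-p\log p/(1-p)$. This function increases from $0$ to $1$ on $[0,1]$, and
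$$\int_0^1f=\sum_{k\ge1}(k+1)^{-2}=\zeta-1.$$
So $-\log\mu(\xi)$ has mean $\zeta b+O(\log b)$. Since $\mathbb P(Z_j\ge x)\le e^{-x}$, Bernstein's inequality bounds the probability of a deviation exceeding $x\le b$ by $2e^{-cx^2/b}$, with $c>0$ absolute. ∎

## 3. Proof of Theorem 1

Let $b\ge2$. Removing the top-card steps from a prime cycle leaves a collection of paths, which we call *flights*. A flight may be a single state. Along a flight the level rises by one at each step.

Call a state *calm* if its lower part is $\{0,\dots,b-2\}$. A calm state is determined by its level. A *renewal point* of a prime cycle is a calm state on it whose level exceeds the levels of all states in all other flights. All renewal points lie in one flight.

Let $Q_i(n)$ count the prime cycles of length $n$ with exactly $i$ renewal points, and put $Q=Q_0+Q_1$. Let $u_t$ count the closed walks of length $t$ at the ground state of $\mathcal G_{b-1}$. Then $u_0=1$ and $u_t\le b^t$. By (3) for $b-1$ balls,
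$$u_t=\frac{b!}{b^b}\,b^t\qquad(t\ge b-1).\tag{6}$$

**Lemma 6.** $\displaystyle P(n,b)=Q_0(n)+\sum_{m=1}^nQ_1(m)\,u_{n-m}.$

*Proof.* Take a prime cycle with a unique renewal point $v$. At $v$, insert the cards of a walk counted by $u_t$. The later states of this flight keep their lower parts, and their levels rise by $t$. The top card that ends the flight erases the difference, so the rest of the cycle is unchanged.

The new cycle is prime, because levels along the flight are distinct and, from $v$ onwards, exceed those of all other flights. Its first renewal point is $v$, and its last is the end of the inserted walk.

Conversely, given a prime cycle with at least one renewal point, delete the cards between the first and last such points. The later states of the flight remain above $v$, so the result is a prime cycle with exactly one renewal point. The two operations are inverse to each other. ∎

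The main step is to show that cycles with at most one renewal point are exponentially rare.

**Lemma 7.** For all $b\ge2$ and $n\ge1$,
$$Q(n)\le b^n\exp\Big(-\tfrac23b^{-2b}n+qn^{b/q}\big(7+\log(1+bn^2)\big)\Big).\tag{7}$$

*Proof.* **Few top cards.** Each step increases the sum of the ages by $b$, less $x+1$ if it resets a ball of age $x$. So around a cycle the numbers $x+1$ add up to $bn$. In particular all levels are less than $bn$.

In a prime cycle, top cards are applied at distinct states. At most $n^{b/q}$ of these states have $L+1\le n^{1/q}$. By the previous paragraph, at most $bn^{b/q}$ of them have $L+1>n^{1/q}$. So the number $k$ of top cards satisfies
$$1\le k\le K:=qn^{b/q}.$$

**Skeletons and slots.** Root the cycle arbitrarily. Its *skeleton* consists of the positions of the top cards and the level just after each of them. The skeleton determines the level at every time. There are at most $\sum_{k\le K}(bn^2)^k\le(1+bn^2)^K$ skeletons.

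Fix a skeleton, and choose the other $n-k$ cards independently and uniformly from $\{0,\dots,b-1\}$. Let $E$ be the event that the word gives a prime cycle with this skeleton and at most one renewal point.

Put $d=b-1$ and $p=b^{-d}$. A *slot* is a run of $d$ steps within a flight that leads from level $jd$ to level $(j+1)d$ for some integer $j$. Slots are determined by the skeleton and share no steps. Any $s$ consecutive non-top steps contain at least $s/d-2$ slots.

A slot *fires* if all its cards equal $b-1$. Slots fire independently with probability $p$, and a slot that fires ends in a calm state. Let $\ell$ be the largest initial level of a flight.

**Case $\ell\ge n/2$.** On $E$, just before the top card that produces level $\ell$, two balls have age at least $\ell-1$. Throughout the preceding $\ell-b$ steps both have age at least $b-1$, so no state there is calm. The skeleton therefore specifies an arc of at least $n/2-b$ steps in which no slot fires. The number of slots in this arc is at least
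$$\frac{n/2-b-k}{d}-2(k+1)\ge\frac n{2d}-7k.$$
Hence $\mathbb P(E)\le\exp(-pn/(2d)+7k)$.

**Case $\ell<n/2$.** There are at least $n/d-3k$ slots. Call a slot *lonely* if no other slot covers the same levels. Discard the lonely slots that start below level $\ell$. There are at most $n/(2d)+1$ of them.

Consider a remaining lonely slot, from level $jd\ge\ell$ to $(j+1)d$. Every other flight starts at level at most $jd$. It cannot reach $(j+1)d$, because the slot is lonely. So if this slot fires, it ends in a renewal point. Put all these slots into one group. On $E$, at most one of them fires.

Group the other slots by the levels they cover. On $E$, at most one slot in each such group fires, since otherwise a calm state would be repeated.

At most one group has size one, and a group of size $r\ge2$ contains at least $r/3$ disjoint pairs. We obtain at least
$$\frac13\Big(\frac n{2d}-3k-2\Big)\ge\frac n{6d}-2k$$
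disjoint pairs of slots such that, on $E$, no pair has both slots firing. Hence $\mathbb P(E)\le\exp(-p^2n/(6d)+2k)$.

Since $b^2\ge4d$, we have $p^2/(6d)\ge\frac23b^{-2b}$. In both cases, therefore, $\mathbb P(E)\le\exp(-\frac23b^{-2b}n+7K)$. Multiply by $b^{n-k}\le b^n$ and sum over skeletons. ∎

For fixed $b$, the positive term in the exponent of (7) is $o(n)$. Therefore
$$Q(n)\le b^ne^{-\varepsilon_bn}\qquad(n\ge n_0(b)).\tag{8}$$
For large $b$ we may take $n_0(b)=e^{b^3}$. Indeed, for such $n$ we have $7+\log(1+bn^2)\le3\log n\le6qn^{1/(2q)}$. So the positive term is at most $6q^2e^{-b^3/(2q)}n\le\frac16b^{-2b}n$.

Define
$$\gamma_b=\frac{b!}{b^b}\sum_{m\ge1}Q_1(m)\,b^{-m}.\tag{9}$$
The series converges by (8). It is positive because the loop at $G$ gives $Q_1(1)=1$. Lemma 6 and (6) yield
$$\big|P(n,b)b^{-n}-\gamma_b\big|\le\sum_{m>n-b}Q(m)b^{-m}=O_b(e^{-\varepsilon_bn}).$$
Finally, a cycle counted by the $m$-th term in Lemma 6 has a flight of at least $n-m$ steps. So at most $b^n\sum_{m>r}Q(m)b^{-m}$ prime cycles lack a flight of at least $n-r$ steps. Together with (1) and (8), this completes the proof of Theorem 1. ∎

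## 4. An upper bound uniform in $n$ and $b$

In Sections 4–6, $b$ is sufficiently large and implied constants are absolute.

**Proposition 8.** For all $n\ge1$, we have $P(n,b)\le b^n\exp(e^{\zeta b+2\Delta})$.

*Proof.* We first show that
$$P(n,b)\le b^n\exp(b^{10}e^{\zeta b+\Delta})\qquad(n\le e^{b^3}).\tag{10}$$

**Good and bad blocks.** Let $T$ be the least integer with $\rho:=(b/q)^T\le b^{-3}$. Then $T\le b^2$ and $\rho\ge b^{-3}/2$. A *block* is a letter word of length $T$. There are $q^T\le2b^3b^T$ blocks, and exactly $b^T$ of them omit a given letter. Put
$$\mathcal K=\{B^-:\ \mu(B)\ge e^{-\zeta b-\Delta}\},\qquad\text{so that }|\mathcal K|\le e^{\zeta b+\Delta}.$$
If a block omits at most one nonzero letter, it determines the lower part of the state at its end. Call such a block *good* if this lower part lies in $\mathcal K$. All other blocks are *bad*.

Since $(b-1)/q\le(b/q)^2$, Lemma 5 shows that a random block is bad with probability at most $\binom b2\rho^2+b^{-10}\le\rho/2$. So there are at most $b^T/2$ bad blocks.

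**Structure of a prime word.** Cut the letter word of a rooted prime cycle into $\lfloor n/T\rfloor$ blocks and a remainder. Put $h=b^4$. A good block with index $i$ is *high* if $i\ge h$ and some nonzero letter is omitted by all the blocks $i-h+1,\dots,i$. The other good blocks are *low*.

A low block with index $i\ge h$ ends in a state with level less than $hT$ and lower part in $\mathcal K$. Since the cycle is prime, the number of low blocks is at most
$$N:=h+hT|\mathcal K|\le2b^6e^{\zeta b+\Delta}.$$

Link two high blocks $i<j$ if $j-i<h$ and no good block lies between them. The letter that makes $j$ high is then omitted by all of the blocks $i,\dots,j$. A good block omits at most one nonzero letter. Hence each maximal chain of linked high blocks, including a chain of one block, spans an interval of blocks that all omit a common letter.

Suppose there are $r$ such intervals. Between two consecutive intervals there is either a low block or a run of at least $h-1$ bad blocks. So at least $(h-1)(r-1-N)_+$ bad blocks lie outside the intervals.

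**Counting.** Specify the positions of the low blocks, the intervals, and the letter omitted in each interval. Relative to $b$ choices per step, the number of ways to fill in the word is bounded by the following factors:

- $1$ for each block in an interval;
- $2b^3$ for each low block, and for the remainder;
- $1/2$ for each other block.

A letter word determines at most one rooted cycle. Thus
$$\frac{P(n,b)}{b^n}\le2b^3\sum_{s=0}^N(2b^3n)^s\sum_{r\ge0}(bn^2)^r\,2^{-(h-1)(r-1-N)_+}.$$
For $n\le e^{b^3}$ we have $2^{h-1}\ge2bn^2$, so the sum over $r$ is at most $3(bn^2)^{N+1}$. The logarithm of the right side is therefore $O(Nb^3)$. This proves (10).

**All $n$.** By Lemma 6, (8) and (10),
$$\frac{P(n,b)}{b^n}\le\sum_{m\ge1}\frac{Q(m)}{b^m}\le e^{b^3}\exp(b^{10}e^{\zeta b+\Delta})+\frac1{\varepsilon_b}\le\exp(e^{\zeta b+2\Delta}).\qquad∎$$

## 5. The matching lower bound and Theorem 2

Let $n\ge b^3$ and $H=2bq$. Place independent uniform cards on $\mathbb Z/n\mathbb Z$. If the $H$ cards ending at position $t$ reset every ball, let $Y_t$ be the state they determine. Otherwise $Y_t$ is undefined, which has probability at most $b(b/q)^H\le be^{-2b}$. An equation $Y_s=Y_t$ will always mean that both sides are defined and equal.

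If all the $Y_t$ are defined, the word contains a top card and $(Y_t)$ is its closed walk. By (3), $\mathbb P(Y_t=B)=\mu(B)\mathbf 1\{L(B)<H\}$. For $0\le i\le n/2$, the cards at $s+1,\dots,s+i$ are independent of $Y_s$, so
$$\mathbb P(Y_s=A,\ Y_{s+i}=B)\le\mu(A)M^i(A,B).\tag{11}$$
Combining this with (4) gives, for $s\ne t$ and any set of states $\mathcal A$,
$$\mathbb P(Y_s=Y_t\in\mathcal A)\le\sup_{A\in\mathcal A}\mu(A).\tag{12}$$
This bound holds even when $s$ and $t$ are close.

**Proposition 9.** Let $P_H(n)$ count the prime cycles of length $n$ whose levels are all less than $H$. If $b^3\le n\le e^{\zeta b-2\Delta}$, then
$$nP_H(n)\ge q^n\exp(-12nb^{-10}).$$

*Proof.* We use the Lovász local lemma [AS, Lemma 5.1.1] with weights $2\mathbb P(E)$. It gives the following statement. Suppose each event in a finite family has probability at most $1/4$, and its neighbours in a dependency graph have total probability at most $1/4$. Then none of the events occurs with probability at least $\prod(1-2\mathbb P(E))\ge\exp(-4\sum\mathbb P(E))$.

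Let $\mathcal A=\{A:\mu(A)\le e^{-\zeta b+\Delta}\}$. Consider the events
$$E_t=\{Y_t\text{ is undefined or not in }\mathcal A\},\qquad E_{s,t}=\{Y_s=Y_t\in\mathcal A\}\quad(s\ne t).$$
By Lemma 5 and (12), the events having a given index $t$ have total probability at most
$$2b^{-10}+ne^{-\zeta b+\Delta}\le3b^{-10}.$$
Join two events if an index of one is at cyclic distance less than $H$ from an index of the other. This is a dependency graph. The neighbours of any event have total probability at most $12Hb^{-10}\le1/4$.

So with probability at least $\exp(-12nb^{-10})$, all the $Y_t$ are defined and distinct. ∎

*Proof of Theorem 2.* Since $P(n,b)\le q^n$, Proposition 9 gives $P(n,b)^{1/n}=q-o(1)$ for $b^3\le n\le e^{\zeta b-2\Delta}$. For $n\ge e^{\zeta b+3\Delta}$, inequality (1) and Proposition 8 give
$$b^{1-1/n}\le P(n,b)^{1/n}\le b\exp(e^{-\Delta}),$$
and both bounds are $b+o(1)$.

Proposition 8 also gives $\log\gamma_b\le e^{\zeta b+2\Delta}$. It remains to bound $\gamma_b$ from below.

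On each cycle counted by $P_H(n)$, choose a state $v$ of maximal level. The next card is a top card. At $v$, insert the cards of any closed walk of length $t\ge H$ in $\mathcal G_{b-1}$ based at $v^-$. By (3) there are $b^t\mu_{b-1}(v^-)$ such walks. This number is at least $b^{t-H}$, since it is a positive integer when $t=H$.

The $t$ new states have distinct levels above all the old ones. So the new cycle is prime. It determines the old cycle and the inserted walk, by removal of its $t$ highest states. Hence $P(n+t,b)\ge b^{t-H}P_H(n)$. Letting $t\to\infty$ gives $\gamma_b\ge b^{-n-H}P_H(n)$.

Take $n=\lfloor e^{\zeta b-2\Delta}\rfloor$. By Proposition 9,
$$\log\gamma_b\ge n\big(\log(q/b)-12b^{-10}\big)-\log n-H\log b\ge\frac n{2b}.$$
Thus $\log\log\gamma_b=\zeta b+O(\Delta)$. ∎

## 6. Proof of Theorem 3

Write $\phi=nP(n,b)/(q^n-b^n)$ and $\beta_i=\sup_{A,B}M^i(A,B)$. The sequence $\beta_i$ is nonincreasing, because $M$ is stochastic.

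For a walk of length $i$ from $A$ to $B$, the ages in $B$ that are at least $i$ identify the balls that were not reset. So $A$ and $B$ determine the set of nonzero letters used, and this set has at most $i$ elements. Hence $\beta_i\le((i+1)/q)^i$. By monotonicity,
$$\beta_i=O(b^{-1})\quad(i\ge1),\qquad\beta_i=O(b^{-7})\quad(i\ge7).\tag{13}$$

**Periods $n\le b^3$.** A closed walk that is not prime has equal states at times $s$ and $s+i$, for some $s$ and some $1\le i\le n/2$. For given $s$ and $i$, the number of such walks is
$$q^n\sum_BM^i(B,B)M^{n-i}(B,B)\le\beta_{\lceil n/2\rceil}(q^n-b^n),$$
by (4). So $1-\phi\le n^2\beta_{\lceil n/2\rceil}=O(1/b)$. Also $n^2/D\to0$, so the theorem holds in this range.

**Periods $n>b^3$.** We use the variables $Y_t$ of Section 5 and the Chen–Stein bound [AGG, Theorem 1]. Let $W=\sum Z_\alpha$ be a finite sum of indicators. Suppose that each $Z_\alpha$ is independent of the family of indicators outside a neighbourhood $N_\alpha\ni\alpha$. Then
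$$|\mathbb P(W=0)-e^{-\mathbb EW}|\le\sum_\alpha\sum_{\alpha'\in N_\alpha}\mathbb EZ_\alpha\,\mathbb EZ_{\alpha'}+\sum_\alpha\sum_{\alpha'\in N_\alpha\setminus\{\alpha\}}\mathbb E[Z_\alpha Z_{\alpha'}].\tag{14}$$

Put $m=\min(n,\lfloor\sqrt{D\log b}\rfloor)$. By (5) and $D\le4^b$,
$$m^2/D\le\log b,\qquad mH/D\le mH\mu_*\le b^{O(1)}(2/e)^b.\tag{15}$$
Let $\alpha$ range over the pairs $\{s,t\}\subseteq\{1,\dots,m\}$ at cyclic distance at least $4H$, and put $Z_{\{s,t\}}=\mathbf 1\{Y_s=Y_t\}$. Then $D^{-1}-be^{-2b}\le\mathbb EZ_\alpha\le D^{-1}$, so
$$\mathbb EW=\frac{m^2}{2D}+o(1).$$
Two pairs are neighbours if an index of one is at distance less than $H$ from an index of the other. The first sum in (14) is $O(m^3H/D^2)=o(1)$.

For the second sum, take distinct neighbours $\{s,t\}$ and $\{s',t'\}$, with $s'=s+i$ and $|i|<H$. There are three cases.

*Case 1: $t$ and $t'$ are at distance at least $H$.* Then $Y_t$, $Y_{t'}$ and $(Y_s,Y_{s'})$ are independent, so the joint probability is at most $\mu_*/D$. These terms total $O(m^3H\mu_*/D)=o(1)$.

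*Case 2: $t'=t+j$ with $|j|<H$ and $ij\ge0$.* By symmetry assume $i,j\ge0$. They are not both zero. By (11), the joint probability is at most
$$\sum_{A,B}\mu(A)^2M^i(A,B)M^j(A,B)\le\frac{\beta_{\max(i,j)}}D.$$
By (13), these terms total $O\big((b^{-1}+H^2b^{-7})\,m^2/D\big)=o(1)$.

*Case 3: $t'=t+j$ with $|j|<H$ and $ij<0$.* By (11) and (4), the joint probability is at most
$$\sum_{A,B}\mu(A)M^{|i|}(A,B)\,\mu(B)M^{|j|}(B,A)\le\mu_*^2.$$
These terms total $O(m^2H^2\mu_*^2)=o(1)$.

Thus $\mathbb P(W=0)=e^{-m^2/(2D)}+o(1)$. Each of the following exceptional events has probability $o(1)$:

- some $Y_t$ with $1\le t\le m$ is undefined (probability at most $mbe^{-2b}$);
- two of these variables at distance less than $4H$ coincide (probability $O(mH\mu_*)$, by (12));
- the word has no top card (probability $(b/q)^n$).

So the first $m$ states of a uniformly random rooted closed walk are distinct with probability $e^{-m^2/(2D)}+o(1)$. If $m=n$, this is the theorem. If $m<n$, this probability is $o(1)$, and so are both $\phi$ and $e^{-n^2/(2D)}$. ∎

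## 7. Proof of Theorem 4

Time now runs forwards. The condition $\nu_B(\min B^c)>0$ makes $G$ accessible from every state and gives a loop at $G$ [LV, Lemma 2.1].

### Stability

Put $\delta_L=\sup_B\sum_{y\ge L}y\nu_B(y)$, so that $\delta_L\to\delta$. From level $L$, the next level $L'$ is $L-1$ if there is no throw, and $\max(L-1,y)$ after a throw to $y$. Using $\log u\le u/e$ with $u=y/(L-1)$, we get for $L\ge2$
$$\mathbb EL'-L\le-1+\delta_L,\qquad\mathbb E\log L'-\log L\le-\frac1L+\frac{\delta_L}{e(L-1)}.$$
The first inequality is the one used in [LV]. We apply the Foster–Lyapunov criteria [MT], noting that sets of bounded level are finite.

If $\delta<1$, then $L$ has finite drift everywhere and uniformly negative drift outside a finite set. So $G$ is reached in finite mean time from every state, and the chain is ergodic.

If $\delta<e$, then $\log L$ has negative drift outside a finite set. So that set, and hence $G$, is visited infinitely often almost surely.

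### The examples

When $0\in A$ and $L(A)=L$, make a *high throw* to a site $y(L)>L$ with probability $p(L)\in(0,1)$. Otherwise make a *low throw* to the lowest vacancy. This defines a JEP, because $L=\max B+1$.

Observe the chain only at times when $0\in A$. A low throw leaves site $0$ occupied and lowers the level by one, except at $G$. A high throw is followed by $w\le L-1$ idle steps, so the next observed level is $y(L)-w$.

**Null recurrence.** Take $y(L)=L^2+2L$ and $p(L)=1/(L^2+1)$. Then $\delta=1$, so $G$ is recurrent. The observed level has increments at least $-1$, and drift at least
$$p(L)(L^2+1)-(1-p(L))=p(L)>0.$$
If $G$ were positive recurrent, the observed chain would have a stationary version, with levels $L_0,L_1,\dots$. The variables $\min(L_1,R)-\min(L_0,R)$ would have mean zero and be at least $-1$. Letting $R\to\infty$, Fatou's lemma would give $\mathbb E(L_1-L_0)\le0$. This contradicts the positive drift.

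**Transience.** Fix $\kappa>2$ and $c>0$. Take $y(L)=\lceil\kappa L\rceil$, with $p(L)=1-(1-1/L)^c$ for $L\ge b$ and $p(b-1)=1/2$. Then $\delta=c\kappa$.

Starting from observed level $\Lambda$, the chain descends to a given level $\ell\in[b-1,\Lambda]$ without a high throw with probability $(\ell/\Lambda)^c$. Let $U_1,U_2,\dots$ be independent, with $\mathbb P(U_i\le u)=u^c$ on $[0,1]$. We may then construct the chain so that its $i$-th high throw is made at level $\ell_i$ and leads, after $w_i$ idle steps, to level $\Lambda_i$, where
$$\ell_i=\lceil\Lambda_{i-1}U_i\rceil,\qquad\Lambda_i=\lceil\kappa\ell_i\rceil-w_i.$$
This description holds, and $G$ is avoided, as long as $\ell_i\ge b$. We always have $\Lambda_i\ge(\kappa-1)\ell_i$, and $\Lambda_i\ge\kappa\ell_i$ when $w_i=0$.

We next show that idle steps are rare when $b$ is large. Call the maximal initial segment $\{0,\dots,j-1\}\subseteq A$ the *stack*. Under low throws, balls in the stack remain in it, and the other balls descend until they join it. A high throw from a stack of size $j\ge2$ has no idle steps and leaves a stack of size at least $j-1$.

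After the $i$-th high throw and its idle steps, all balls except the highest are at height at most $\ell_i-1-w_i\le\Lambda_i/2-1$. If $U_{i+1}\le1/2$, then at least $\Lambda_i/2-1$ low throws follow. The stack then has size at least $b-1$, and the next $b-2$ high throws have no idle steps.

For $i\ge b$, let $I_i$ indicate that the $b-2$ variables $U_{i-b+3},\dots,U_i$ all exceed $1/2$. This condition is empty when $b=2$. For $i<b$, put $I_i=1$. We have shown that $w_i>0$ implies $I_i=1$. Therefore, until $G$ is hit,
$$\log\ell_m\ge\log\Lambda_0+S_m,\qquad S_m=\sum_{i\le m}\log U_i+\sum_{i<m}\Big(\log\kappa-I_i\log\frac\kappa{\kappa-1}\Big).$$
By the strong law for finitely dependent sequences, $S_m/m$ converges almost surely to
$$\sigma=\log\kappa-\frac1c-(1-2^{-c})^{b-2}\log\frac\kappa{\kappa-1}.$$

Suppose $\sigma>0$. Then $\inf_mS_m>-\infty$ almost surely, and the law of this infimum does not depend on the initial state. So for large $\Lambda_0$ the chain avoids $G$ forever with positive probability. Consecutive high throws lead from $G$ to arbitrarily large observed levels. Hence $G$ is transient, and so is every state.

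For $\kappa=4$ and $c=1$, we have $\delta=4$ and $\sigma\ge\log3-1>0$ for every $b\ge2$. For $\kappa=e$ and any $c>1$, we have $\delta=ce$ and $\sigma\to1-1/c>0$ as $b\to\infty$. This proves Theorem 4. ∎
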